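\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[First eigenfunctions and the problem of Eells-Lemaire]{First eigenfunctions, homotopy classes and the problem of Eells-Lemaire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eells and Lemaire asked which compact manifolds $M$ admit an eigenmap to $S^n$ with $n\leq\dim M$. We determine all the diffeomorphism types. For $n\geq2$, every closed connected manifold of dimension at least $n$ occurs, except the real projective plane. For $n=1$, the manifold must fiber over the circle, and this suffices.

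The main theorem is more precise. If $\dim M\geq3$ and $n\geq2$, then every homotopy class of maps from $M$ to $S^n$ contains a map whose components form a basis of the first eigenspace of some smooth Riemannian metric. In particular, every closed connected manifold of dimension at least three carries smooth metrics which are critical for the first eigenvalue in their conformal class, with any prescribed multiplicity greater than two.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^m,g)$ be a closed connected Riemannian manifold. A non-constant smooth map $u=(u_0,\dots,u_n):M\to S^n\subset\R^{n+1}$ is called an \emph{eigenmap} if $\triangle u=-\lambda u$ for a constant $\lambda$. Since the harmonic map equation reads $\triangle u=-|du|^2u$, the eigenmaps are exactly the harmonic maps with constant positive energy density. By Takahashi's theorem \cite{Ta66}, the isometric ones are the minimal immersions. Eigenmaps between spheres are the building blocks of Smith's constructions of harmonic maps \cite{Sm75}. In \cite[p.~70]{EL83}, and again in \cite[p.~132]{ER93}, one finds the following question.

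\begin{prob}[Eells-Lemaire]
Which compact manifolds $M$ admit an eigenmap to $S^n$ with $\dim M\geq n$?
\end{prob}

The familiar examples come from homogeneous spaces, from polynomial maps between spheres, and from Riemannian submersions with minimal fibers. Qian and Tang \cite{QT16} found further families among the focal maps of isoparametric foliations built from Clifford systems. On the other hand, the eigenvalues of a generic metric are simple \cite{Uh76}, so a generic metric has no eigenmap at all. We therefore read the problem as asking which smooth manifolds carry a metric with an eigenmap.

Two earlier results are close to this question. Eells and Ferreira \cite{EF91} proved that, for $m\geq3$, every homotopy class contains a harmonic map after a conformal change of the metric of $M$. They do not control the energy density. Colin de Verdi\`ere \cite{CV86} proved that, for $m\geq3$, the first positive eigenvalue $\lambda_1$ can have any multiplicity. He does not obtain a relation $\sum u_j^2=1$ among the eigenfunctions. Maps to spheres also arise from the optimization of eigenvalues in higher dimensions, see \cite{KS24} and \cite{Pe22}. Those methods do not prescribe the homotopy class, and do not exclude zeros of $du$, at which the associated metric degenerates.

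Our main result shows that the manifold, the homotopy class and the first eigenspace can be handled simultaneously.

\begin{thm}\label{main}
Let $M$ be a closed connected smooth manifold of dimension $m\geq3$, and let $n\geq2$. Every homotopy class of maps $M\to S^n$ contains a smooth map $u$ with the following property: for some smooth Riemannian metric $g$ on $M$, the components $u_0,\dots,u_n$ form a basis of the eigenspace of $\lambda_1(M,g)$. In particular, $u$ is an eigenmap whose image lies in no great subsphere.
\end{thm}

Together with a separate construction on surfaces, this answers the problem in all dimensions.

\begin{thm}\label{classification}
Let $M$ be a closed connected smooth manifold with $\dim M\geq n$.

(1). If $n\geq2$, then $M$ carries a metric with an eigenmap to $S^n$ if and only if $M$ is not diffeomorphic to $\R P^2$.

(2). If $n=1$, then $M$ carries such a metric if and only if $M$ fibers over the circle.
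\end{thm}

Part (2) is elementary and is included for completeness. Neither hypothesis in Theorem \ref{main} can be dropped. For $n=1$ this follows from part (2). For $m=2$, a harmonic map $S^2\to S^2$ of degree two always has branch points.

A harmonic map with constant energy density is a critical point of $\int|du|^p$ for every $p>1$. Thus we obtain

\begin{cor}
For $m\geq3$ and $n\geq2$, every element of $\pi_m(S^n)$ is represented by an eigenmap for a suitable metric on $S^m$. This representative is $p$-harmonic for all $p>1$.
\end{cor}

For the round metric the situation is quite different. Eigenmaps are then polynomial, and by Wood \cite{Wo68} none exists if $n<2^k\leq m$ for some $k$.

El Soufi and Ilias \cite[Theorem 4.1]{EI08} proved that a metric is critical for $\lambda_1$, among conformal metrics of the same volume, if and only if there are first eigenfunctions whose squares add up to $1$. Hence we also have

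\begin{cor}
For every $d\geq3$, every closed connected manifold of dimension at least three carries a smooth metric which is critical for $\lambda_1\cdot\mathrm{Vol}^{2/m}$ in its conformal class, and whose first eigenvalue has multiplicity exactly $d$.
\end{cor}

\begin{rem}
We do not describe all the metrics which admit eigenmaps. We also do not claim that our maps are isometric, or that our critical metrics are maximizers.
\end{rem}

Theorem \ref{main} is proved in three steps. Section 2 produces a harmonic map with the right homotopy class and the right spectral position. It uses Colin de Verdi\`ere's idea of approximating a weighted complete graph, together with his transversality condition \cite{CV86}, \cite{CV88}. The additional point is to keep the eigenfunctions from having a common zero. Section 3 removes the zeros of the differential. Section 4 makes the energy density constant by rapid oscillations of the metric. These are laminates in the sense of homogenization \cite{Ta09}, and they are chosen by a loop construction modelled on convex integration \cite{Gr86}. A single implicit function argument then turns each approximate solution into a smooth exact one. Section 5 treats circles and surfaces.

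\section{Constructions of first eigenspaces}

In Sections 2--4 we assume $m\geq3$ and $n\geq2$. Fix a smooth positive density $dx$ on $M$. Integrals, divergences and determinants are taken with respect to it. A \emph{conductivity} is a smooth positive definite section $\sigma$ of $\mathrm{Sym}^2TM$. Conductivities correspond bijectively to metrics through
\begin{equation}\label{metric}
g^{-1}=(\det\sigma)^{-\frac1{m-2}}\sigma,\qquad dV_g=(\det\sigma)^{\frac1{m-2}}dx .
\end{equation}
For a smooth function $\mu$ of arbitrary sign, put
$$Q_{\sigma,\mu}(h)=\int\sigma(dh,dh)-\mu h^2,\qquad P_{\sigma,\mu}h=-\dv(\sigma dh)-\mu h .$$
Given a smooth map $f=(f_0,\dots,f_n):M\to\R^{n+1}$, we call the triple $(\sigma,\mu,f)$ \emph{admissible} if

(a) $Q_{\sigma,\mu}$ has index one, and $f_0,\dots,f_n$ form a basis of its kernel;

(b) $f$ vanishes nowhere;

(c) the products $f_if_j$, $i\leq j$, are linearly independent.

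\noindent Conditions (b) and (c) persist under $C^0$-small changes of $f$.

For $u:M\to S^n$, write $S=\sum_jdu_j\otimes du_j$. If $(\sigma,\mu,u)$ is admissible, then $|u|=1$ forces $\mu=\la\sigma,S\ra$. We then call $(\sigma,u)$ an \emph{admissible pair}. In this case $u$ is harmonic for the metric \eqref{metric}, with energy density
$$e(\sigma,u)=|du|_g^2=\la\sigma,S\ra(\det\sigma)^{-\frac1{m-2}} .$$

\begin{lem}\label{normalize}
(1). If $(\sigma,\mu,f)$ is admissible, then $(|f|^2\sigma,f/|f|)$ is an admissible pair.

(2). If $(\sigma,u)$ is an admissible pair and $e(\sigma,u)$ is a constant $\lambda$, then $\lambda=\lambda_1(M,g)$, and $u_0,\dots,u_n$ form a basis of its eigenspace.
\end{lem}

\begin{proof}
Integration by parts gives $Q_{\sigma,\mu}(|f|h)=Q_{|f|^2\sigma,\tilde\mu}(h)$ with $\tilde\mu=|f|^2\mu+|f|\dv(\sigma d|f|)$. This proves (1). In case (2), the quadratic form is $\int(|dh|_g^2-\lambda h^2)dV_g$, and the assertion is condition (a).
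\end{proof}

The next lemma is the stability principle of \cite{CV88} in the form we need.

\begin{lem}\label{tuning}
Let $q$ be a quadratic form on $\R^N$ of index one, with kernel $\mathcal E$. Suppose that the restrictions of $z_1^2,\dots,z_N^2$ span the quadratic forms on $\mathcal E$. Let $r>0$ be sufficiently small, and let $q_\nu$, $|\nu|\leq r$, be a continuous family of quadratic forms with $\|q_\nu-q+\sum\nu_iz_i^2\|\leq r^2$. Then some $q_\nu$ has index one, and its kernel is the graph of a linear map $\mathcal E\to\mathcal E^\perp$ of norm $O(r)$.
\end{lem}

\begin{proof}
On $\mathcal E^\perp$ the form $q_\nu$ is non-degenerate of index one. Its Schur complement on $\mathcal E$ is $-\sum\nu_iz_i^2|_{\mathcal E}+O(r^2)$. Restrict $\nu$ to a subspace on which this linear term is an isomorphism onto the quadratic forms on $\mathcal E$. By Brouwer's theorem, the Schur complement vanishes for some $\nu$.
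\end{proof}

\begin{prop}\label{start}
Every homotopy class of maps $M\to S^n$ contains a map belonging to an admissible pair.
\end{prop}

\begin{proof}
\emph{Step 1: a weighted graph.} Represent the class by a surjective continuous map $F$. This is possible, since we may make a representative constant on a ball and insert a space-filling path there. Take a fine smooth triangulation of $M$, with closed $m$-simplices $D_1,\dots,D_N$. Choose $p_i\in S^n$ close to the small set $F(D_i)$, such that any three of the $p_i$ are linearly independent. If the triangulation is fine enough, the $p_i$ lie in no closed hemisphere, and the tensors $p_i\otimes p_i$ span $\mathrm{Sym}^2\R^{n+1}$.

Choose $\alpha_i>0$ with $\sum\alpha_i=1$ and $\sum\alpha_ip_i=0$. Give $\R^N$ the norm $\|z\|^2=\sum\alpha_iz_i^2$. Let $\Pi$ be the orthogonal projection onto
$$\mathcal E=\{(a\cdot p_1,\dots,a\cdot p_N)\mid a\in\R^{n+1}\},$$
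which is orthogonal to the constant vectors. For small $c>0$, the form
$$q(z)=c\big(\|z\|^2-\|\Pi z\|^2\big)-\Big(\sum\alpha_iz_i\Big)^2$$
has index one, kernel $\mathcal E$, and negative off-diagonal coefficients. Hence
$$q(z)=\sum_{i<j}w_{ij}(z_i-z_j)^2-\sum_i\nu_i^0z_i^2,\qquad w_{ij}>0 .$$
It satisfies the hypothesis of Lemma \ref{tuning}.

\emph{Step 2: a cover of $M$.} For $i<j$, choose an embedded arc $\gamma_{ij}$ from the interior of $D_i$ to the interior of $D_j$ which avoids the $(m-2)$-skeleton. Since $m\geq3$, the arcs may be taken pairwise disjoint. Put $C_i=D_i\cup\bigcup_{j>i}\gamma_{ij}$. A point on an arc belongs to at most three of the sets $C_i$. For any other point $x$, all the $p_i$ with $x\in C_i$ are close to $F(x)$. In both cases the convex hull of these $p_i$ misses the origin. By compactness, there are small open neighborhoods $U_i\supset C_i$ and $\eta>0$ such that
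\begin{equation}\label{hull}
\operatorname{dist}(0,H_x)\geq\eta\quad\text{for all }x,\qquad H_x=\operatorname{conv}\{p_i\mid x\in U_i\}.
\end{equation}
Let $\{\theta_i\}$ be a partition of unity with $\theta_i$ supported in $U_i$ and very near $D_i$. Then $F_1=\sum\theta_ip_i$ satisfies $F_1(x)\in H_x$, and $F_1/|F_1|$ is homotopic to $F$.

If the $U_i$ are small, we can choose balls $W_{ij}$ around the end points of the $\gamma_{ij}$ with disjoint closures, such that $\overline W_{ij}\subset U_i\cap U_j$ and $\overline W_{ij}\cap\overline U_k=\emptyset$ for $k\neq i,j$. Fix also open sets $U_i'$ with $C_i\subset U_i'\Subset U_i$.

There are disjoint compact connected smooth domains $\Omega_i\subset U_i'$ such that $W_{ij}$ meets both $\Omega_i$ and $\Omega_j$, and such that the complement of $\Omega=\bigcup\Omega_i$ has measure as small as we wish. Indeed, remove from the interior of $D_i$ all the arcs $\gamma_{kj}$ with $k\neq i$. What remains is connected, because $m\geq3$. Take a large compact connected subset of it, attach the arcs $\gamma_{ij}$, and thicken slightly.

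\emph{Step 3: the conductivity between the domains.} Fix a conductivity $\sigma_0$. Let $\zeta_{ij}\geq0$ be smooth and positive exactly on $W_{ij}$. For $R>0$, put $\sigma_1=(1+R\sum\zeta_{ij})\sigma_0$. Let $\omega_i$ be the function which equals $\delta_{ij}$ on $\Omega_j$ and is $\sigma_1$-harmonic on $M\setminus\Omega$. Then $\omega_i\geq0$ and $\sum\omega_i=1$.

The function $\omega_i$ is weakly subharmonic on $M\setminus\Omega_i$, and $\sigma_1=\sigma_0$ on a fixed neighborhood of $\partial U_i$ disjoint from $U_i'$. The local maximum estimate \cite[Theorem 8.17]{GT01} gives $\omega_i\leq C|M\setminus\Omega|^{1/2}$ on $\partial U_i$. By the maximum principle the same bound holds on $M\setminus U_i$. The constant does not depend on $\Omega$, $R$ or $\zeta_{ij}$. We fix $\Omega$ so that
\begin{equation}\label{local}
\sum_{i:\,x\notin U_i}\omega_i(x)<\eta/10\qquad\text{for all }x .
\end{equation}

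By the Poincar\'e inequality, the number
$$\inf\Big\{\int\zeta_{ij}\sigma_0(dh,dh)\;\Big|\;h=1\text{ on }\Omega_i,\ h=0\text{ on }\Omega_j\Big\}$$
is positive. Scale $\zeta_{ij}$ so that it equals $w_{ij}$. Let $\mathcal C_R(z)$ be the minimum of $\int\sigma_1(dh,dh)$ among functions equal to $z_i$ on each $\Omega_i$. It is attained by $\sum z_i\omega_i$. As $R\to\infty$,
\begin{equation}\label{capacity}
R^{-1}\mathcal C_R(z)\longrightarrow\sum_{i<j}w_{ij}(z_i-z_j)^2 .
\end{equation}
The lower bound follows by restriction to the balls $W_{ij}$. The upper bound follows by patching together almost optimal functions for these balls.

\emph{Step 4: the kernel.} Let $\zeta\geq0$ be smooth and positive exactly on the interior of $\Omega$. Choose connected compact smooth domains $\Omega_i'$ in the interior of $\Omega_i$, and smooth probability densities $\rho_i$ supported in the interior of $\Omega_i'$. For $\ell>0$ and $|\nu|\leq r$, put
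$$\sigma_\ell=(1+\ell\zeta)\sigma_1,\qquad\mu_\nu=R\sum_i(\nu_i^0+\nu_i)\rho_i .$$
Write $z_i(h)=\int\rho_ih$. The Poincar\'e inequality on $\Omega_i'$ gives
\begin{equation}\label{poincare}
\int_{\Omega_i'}(h-z_i(h))^2\leq\frac C\ell\int\sigma_\ell(dh,dh).
\end{equation}
So, for fixed $R$ and large $\ell$, the form $Q_{\sigma_\ell,\mu_\nu}$ is positive definite on $\{z(h)=0\}$. It therefore has the same index and nullity as the form
$$q_{\ell,\nu}(z)=\min\{Q_{\sigma_\ell,\mu_\nu}(h)\mid z(h)=z\}$$
on $\R^N$, and the two kernels correspond under $h\mapsto z(h)$. As $\ell\to\infty$, the minimum of $\int\sigma_\ell(dh,dh)$ subject to $z(h)=z$ increases to $\mathcal C_R(z)$. Indeed, $\sum z_i\omega_i$ is a competitor, and any weak limit of minimizers equals $z_i$ on $\Omega_i$. By \eqref{poincare},
$$q_{\ell,\nu}(z)\longrightarrow\mathcal C_R(z)-R\sum_i(\nu_i^0+\nu_i)z_i^2$$
uniformly in $\nu$.

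Now fix a small $r$, and then a large $R$. By \eqref{capacity}, Lemma \ref{tuning} applies to $R^{-1}q_{\ell,\nu}$ for all large $\ell$. We obtain $\nu$ and a map $f$ satisfying (a), such that the vectors $p_i'=\int\rho_if$ satisfy $|p_i'-p_i|=O(r)$. We take $r$ so small that $|p_i'-p_i|<\eta/10$, and that $p_i'\otimes p_i'$ stays in a small fixed neighborhood of $p_i\otimes p_i$, where the spanning property persists.

\emph{Step 5: uniform convergence.} We claim that
\begin{equation}\label{uniform}
\sup_M\Big|f-\sum_ip_i'\omega_i\Big|\longrightarrow0\qquad(\ell\to\infty).
\end{equation}
The energy $\int\sigma_\ell(df,df)$ is bounded. Hence $f-p_i'\to0$ in $L^2$ on compact subsets of the interior of $\Omega_i$. Interior estimates for the equation of $f$, divided by $\ell$, give uniform convergence on $\Omega_i'$. Outside $\Omega'=\bigcup\Omega_i'$, the map $f$ is $\sigma_\ell$-harmonic. Let $\omega_i^\ell$ be the function which equals $\delta_{ij}$ on $\Omega_j'$ and is $\sigma_\ell$-harmonic outside $\Omega'$. By the maximum principle, it suffices to show that $w=\omega_i^\ell-\omega_i$ tends to zero uniformly.

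Since $d\omega_i=0$ on $\Omega$, for $h\in H_0^1(M\setminus\Omega')$ we have
$$\int\sigma_\ell(dw,dh)=-\int\sigma_1(d\omega_i,dh)=\int_{\Omega\setminus\Omega'}dh(Y).$$
Here $Y$ is a bounded vector field independent of $\ell$. To see this, note that the middle term is the integral of $h$ against a smooth density on $\partial\Omega$. One obtains $Y$ by solving the mixed problem on $\Omega\setminus\Omega'$ with this density as Neumann data and with zero Dirichlet data on $\partial\Omega'$. Take $h=(w-t)_+$ with $t\geq0$, and fix $p>m/2$. Then
$$\int|d(w-t)_+|^2\leq C\int_{\Omega\cap\{w>t\}}(1+\ell\zeta)^{-1}\leq C\delta_\ell\,|\{w>t\}|^{1-1/p},$$
where $\delta_\ell=\|(1+\ell\zeta)^{-1}\|_{L^p(\Omega)}\to0$. The Sobolev inequality and Stampacchia's iteration \cite[Chapter II, Appendix B]{KS80} give $\sup w\leq C\delta_\ell^{1/2}$. The same argument applies to $-w$, and \eqref{uniform} follows.

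By \eqref{local} and \eqref{uniform}, for large $\ell$ the vector $f(x)$ lies within $\eta/2$ of $H_x$. By \eqref{hull}, the segment from $f(x)$ to $F_1(x)$ misses the origin. Thus (b) holds, and $f/|f|$ lies in the given class. Condition (c) holds because $f$ is close to $p_i$ on $\Omega_i$. Lemma \ref{normalize} completes the proof.
\end{proof}

\section{Zeros of the differential}

An eigenmap has nowhere vanishing differential. The purpose of this section is to achieve this property by a small perturbation.

\begin{prop}\label{nozero}
Every homotopy class of maps $M\to S^n$ contains a map $u$ belonging to an admissible pair such that $du$ vanishes nowhere.
\end{prop}

\begin{proof}
Let $(\sigma,u)$ be given by Proposition \ref{start}. Put $\mu=\la\sigma,S\ra$ and $P=P_{\sigma,\mu}$. For a smooth perturbation $\pi=(\beta,\gamma)$ of $(\sigma,\mu)$, define the symmetric matrix
$$\Lambda(\pi)_{ij}=\int\beta(du_i,du_j)-\gamma u_iu_j .$$
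By (c), the linear map $\Lambda$ is onto. Let $T$ be a finite-dimensional space of perturbations on which $\Lambda$ is onto. Apply the implicit function theorem to the Schur complement of $Q_{\sigma+\beta,\mu+\gamma}$ on $\ker P$. It shows that the small $\pi\in T$ for which the kernel has dimension $n+1$ form a submanifold $T_0$, tangent to $T\cap\ker\Lambda$. For $\pi\in T_0$, let $f_\pi$ be the $L^2$-projection of $u$ onto the new kernel. The triple $(\sigma+\beta,\mu+\gamma,f_\pi)$ is admissible, and $f_\pi$ depends smoothly on $\pi$. Its derivative $\dot f$ in a direction $(\beta,\gamma)\in\ker\Lambda$ satisfies
\begin{equation}\label{fdot}
P\dot f=\dv(\beta du)+\gamma u .
\end{equation}

Suppose $du(x_0)=0$. After a rotation, $u(x_0)=(1,0,\dots,0)$. The derivative of $d(f_\pi/|f_\pi|)(x_0)$ is then $(d\dot f_j(x_0))_{1\leq j\leq n}$. We claim that this takes all values in $\R^{n\times m}$ as $(\beta,\gamma)$ ranges over $\ker\Lambda$.

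Choose coordinates centered at $x_0$ in which $\sigma(x_0)$ is the identity. If the claim fails, there is a non-zero matrix $(b_{ja})$ with $\sum b_{ja}\partial_a\dot f_j(x_0)=0$ for all $(\beta,\gamma)\in\ker\Lambda$. The functional $h\mapsto\partial_ah(x_0)$ annihilates $\ker P$, so it equals $P\Gamma_a$ for a distribution $\Gamma_a$. This distribution is smooth away from $x_0$, and the usual parametrix gives
$$\Gamma_a=c\,x_a|x|^{-m}+o(|x|^{1-m}),\qquad d\Gamma_a=c\,d(x_a|x|^{-m})+o(|x|^{-m}),$$
with $c\neq0$. By \eqref{fdot}, the functional
$$(\beta,\gamma)\longmapsto\sum_{j,a}b_{ja}\big\la\Gamma_a,\dv(\beta du_j)+\gamma u_j\big\ra$$
vanishes on $\ker\Lambda$. It is therefore a linear combination of the entries of $\Lambda$. Put $w_a=\sum_jb_{ja}u_j$, and take $\beta$ and $\gamma$ supported away from $x_0$. We find that
$$\sum_aw_a\Gamma_a\qquad\text{and}\qquad\sum_adw_a\odot d\Gamma_a$$
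extend smoothly across $x_0$, where $\odot$ denotes the symmetric product.

The map $w=(w_1,\dots,w_m)$ is a non-zero solution of $Pw=0$. By Aronszajn's theorem \cite{Ar57}, it vanishes to finite order at $x_0$. Its leading Taylor term $p=(p_1,\dots,p_m)\neq0$ consists of homogeneous harmonic polynomials of one degree. The leading homogeneous term of a smooth function is a polynomial. Hence both
$$|x|^{-m}\sum_ax_ap_a\qquad\text{and}\qquad\sum_adp_a\odot d(x_a|x|^{-m})$$
are polynomial, possibly zero.

If $m$ is odd, the first statement forces $\sum x_ap_a=0$. If $m$ is even, it shows that $|x|^4$ divides $\sum x_ap_a$. This polynomial is biharmonic, so it has the form $h+|x|^2h'$ with $h,h'$ harmonic, and again it vanishes. Thus $\sum x_adp_a=-\sum p_adx_a$. Multiplying the second expression by $|x|^{m+2}$, we see that
$$|x|^2\sum_adp_a\odot dx_a+m\Big(\sum_ap_adx_a\Big)\odot\Big(\sum_ax_adx_a\Big)$$
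is divisible by $|x|^2$; for odd $m$ it is zero. Its diagonal entries show that $|x|^2$ divides $x_ap_a$, and hence $p_a$, for each $a$. A harmonic polynomial divisible by $|x|^2$ is zero. This contradiction proves the claim.

The zero set of $du$ is compact, so one finite-dimensional space $T$ gives surjectivity at all its points. For small $\pi\in T_0$, the section $(\pi,x)\mapsto d(f_\pi/|f_\pi|)(x)$ of a bundle of rank $mn$ is then transverse to zero. Its zero set has dimension $\dim T_0+m-mn<\dim T_0$, and so does not project onto a neighborhood of $0$ in $T_0$. Choose a small $\pi$ outside the projection and apply Lemma \ref{normalize}.
\end{proof}

\section{Laminations and the energy density}

In this section we prove Theorem \ref{main}. Let $(\sigma,u)$ be an admissible pair with $du$ nowhere zero. By a \emph{field} we mean a map $\xi:M\to\R^{n+1}$ with $\xi\cdot u=0$. The fields $Au$, $A\in\mathfrak{so}(n+1)$, are called \emph{rotations}. Put
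$$E(\xi)=\sum_jdu_j\odot d\xi_j,\qquad c_\sigma(\xi)=\la\sigma,E(\xi)\ra,\qquad N_\sigma=\frac{m-2}2\frac S{\la\sigma,S\ra}-\frac12\sigma^{-1}.$$
The tensor $N_\sigma$ is the differential of $\frac{m-2}2\log e(\cdot,u)$ at $\sigma$. For fields $\xi,\eta$ and a section $\beta$ of $\mathrm{Sym}^2TM$, define
\begin{align*}
L_\sigma(\xi,\eta)&=\int\sum_j\sigma(d\xi_j,d\eta_j)-\la\sigma,S\ra\,\xi\cdot\eta+(m-2)\frac{c_\sigma(\xi)c_\sigma(\eta)}{\la\sigma,S\ra},\\
B_\sigma(\beta,\eta)&=\int\la\beta,E(\eta)\ra+\la\beta,N_\sigma\ra c_\sigma(\eta).
\end{align*}
The form $L_\sigma$ is symmetric and strongly elliptic. Hence
$$\mathcal J(\sigma,u)=\{\xi\mid L_\sigma(\xi,\cdot)=0,\ E(\xi)+c_\sigma(\xi)N_\sigma=0\}$$
is a finite-dimensional space of smooth fields. It contains the rotations. Given a closed set $K\subset M$, we say that the pair is \emph{regular on $K$} if every $\xi\in\mathcal J(\sigma,u)$ with $c_\sigma(\xi)=0$ outside $K$ is a rotation. Regularity on $M$ implies regularity on every $K$.

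\begin{lem}\label{small}
The pair $(\sigma,u)$ is regular on every sufficiently small closed ball around a given point.
\end{lem}

\begin{proof}
The subspaces of $\mathcal J(\sigma,u)$ on which $c_\sigma$ vanishes outside the ball decrease with the radius, and so they stabilize. It is thus enough to treat $\xi\in\mathcal J(\sigma,u)$ with $c_\sigma(\xi)\equiv0$. Let $P=P_{\sigma,\la\sigma,S\ra}$. The equation $L_\sigma(\xi,\cdot)=0$ says that $P\xi$ is a multiple of $u$. Differentiating $\xi\cdot u=0$ twice gives $u\cdot P\xi=2c_\sigma(\xi)=0$. So $P\xi=0$, and $\xi=Au$ for a constant matrix $A$, by (a). Finally $u\cdot Au=0$, and (c) shows that $A$ is skew-symmetric.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{stage}
Let $(\sigma,u)$ be an admissible pair with $du$ nowhere zero, which is regular on a closed coordinate ball $K$. Let $\chi$ be a smooth function whose zero set is $K$. Then there is an admissible pair $(\hat\sigma,\hat u)$, regular on $M$, such that $\hat u$ is arbitrarily $C^1$-close to $u$ and
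$$e(\hat\sigma,\hat u)=\exp(\chi^2)\,e(\sigma,u).$$
\end{prop}

We divide the proof into several lemmas. Choose a Morse function $\varphi$ on $M$. After a diffeomorphism, all its critical points lie in the interior of $K$. A \emph{profile} is a smooth tensor $a(x,y)$ on $M$, depending on a parameter $y\in\R/\Z$, which is independent of $y$ when $x\in K$. We write
$$a_\ve(x)=a(x,\varphi(x)/\ve).$$
A profile $\tau$ with values in $\mathrm{Sym}^2TM$ is called a \emph{laminate} if $\tau(d\varphi,\cdot)=0$ and $\int_0^1\tau\,dy=0$.

\begin{lem}\label{loop}
There is a laminate $\tau$ such that $\sigma+\tau$ is positive definite and, for all $(x,y)$,
$$e(\sigma+\tau,u)=\exp(\chi^2)\,e(\sigma,u).$$
Moreover, for every scalar profile $a$ with compact support in $(M\setminus K)\times\R/\Z$, there is a laminate $\tau'$ with $\la\tau',N_{\sigma+\tau}\ra=a$.
\end{lem}

\begin{proof}
We work on a compact neighborhood of $\overline{M\setminus K}$ on which $d\varphi\neq0$. Let $D=\ker d\varphi$, with the inner product $\sigma^{-1}|_D$. Write $\sigma=\sigma^\perp+I$, where $I\in\mathrm{Sym}^2D$ is the identity and $\sigma^\perp$ has rank one. Put $\bar S=S/\la\sigma,S\ra$ and $s=\la\sigma^\perp,\bar S\ra\geq0$. For positive definite $G\in\mathrm{Sym}^2D$ and $t>0$, the equation $e(\sigma^\perp+G/t,u)=\exp(\chi^2)e(\sigma,u)$ is equivalent to
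\begin{equation}\label{teq}
t\big(st+\la G,\bar S\ra\big)^{m-2}=\exp((m-2)\chi^2)\det G .
\end{equation}
As a function of $t$, the left side increases from $0$ to $\infty$ with positive derivative. So \eqref{teq} has a unique solution $t(x,G)$, which is smooth. Put $t_0(x)=t(x,I)$. Then $t_0-1$ is $\chi^2$ times a smooth positive function.

Choose a smooth odd function $\kappa:\R/\Z\to[-1,1]$ which vanishes near $0$, and satisfies $|\kappa|=1$ outside a set of measure less than $((m+1)\max t_0)^{-1}$. Near a given point $x_1$, choose orthonormal sections $e_1,e_2$ of $D$ which are eigenvectors of $S|_D$ at $x_1$. This uses $m\geq3$. For $|r|<1$, put
$$G(r,\theta)=I+r\kappa(\theta)(e_1\otimes e_2+e_2\otimes e_1),\qquad\Phi(x,r)=\int_0^1t(x,G(r,\theta))\,d\theta .$$
The function $\Phi$ is even in $r$, hence smooth in $(x,r^2)$, and $\Phi(x,0)=t_0$. At $x_1$, the number $\la G,\bar S\ra$ does not depend on $r$ or $\theta$, while $\det G=1-r^2\kappa^2$. By \eqref{teq}, we have $\partial\Phi/\partial(r^2)<0$ at $x_1$, and $\Phi(x_1,r)<1/(m+1)$ for $r$ near $1$. So there are $r_1<1$ and a neighborhood $O$ of $x_1$ on which
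$$\partial\Phi/\partial(r^2)<0\ \text{ for }|r|\leq r_1,\qquad\Phi(x,r_1)<1/(m+1).$$

Suppose that $t_*=t_0-b^2\geq1/(m+1)$, where $b$ is smooth on an open subset of $O$. The inverse function theorem gives a solution $r(x)$ of $\Phi(x,r)=t_*$ which is $b$ times a smooth positive function. Reparametrize the loop $G/t$ by $dy=t\,d\theta/t_*$. Since $\int G\,d\theta=I$, the new loop has mean $I/t_*$. It satisfies the required equation for $e$, depends smoothly on $x$, and equals $I/t_0$ near $y=0$. It is constant where $b=0$.

Take a fine triangulation, and group the open stars of the vertices of its barycentric subdivision into $m+1$ families of disjoint sets. Each star meeting $\overline{M\setminus K}$ lies in one of the sets $O$. Choose smooth functions $\eta_0,\dots,\eta_m$, supported in the respective families, with $\sum\eta_i^2=1$. Define $t_i^*$ by
$$\frac1{t_i^*}=\frac1{t_0}+(m+1)\eta_i^2\Big(1-\frac1{t_0}\Big).$$
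Then $t_i^*\geq1/(m+1)$, and $t_0-t_i^*$ is the square of $\eta_i\chi$ times a smooth positive function. The construction above gives a smooth family of loops with mean $I/t_i^*$, constant where $\eta_i\chi=0$. Concatenate these $m+1$ families, each in time $1/(m+1)$. The resulting loop $Z(x,y)$ has mean $I$, and equals $I$ over $K$. We set $\tau=Z-I$, extended by zero.

For the last assertion, fix $x\notin K$, and let $N(y)$ be the restriction of $N_{\sigma+\tau(x,y)}$ to $D$. Then
$$\la Z(y),N(y)\ra\leq\frac{m-2}2-\frac{m-1}2<0,$$
so $N(y)\neq0$. Also $\la\partial_yZ,N\ra=0$, because $e$ is constant along the loop. If all the $N(y)$ were parallel to $N(0)$, then $\la Z(y),N(0)\ra$ would be a non-zero constant. This is impossible, since $Z(0)=I/t_0$ with $t_0>1$, whereas $Z$ has mean $I$. Let $\Pi(y)$ be the orthogonal projection of $\mathrm{Sym}^2D$ onto $N(y)^\perp$. It follows that $\bar\Pi=\int\Pi\,dy$ is invertible. We may take
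$$\tau'=\frac{aN}{|N|^2}-\Pi\,\bar\Pi^{-1}\int_0^1\frac{aN}{|N|^2}\,dy.\qedhere$$
\end{proof}

From now on, $\sigma_\ve=\sigma+\tau_\ve$. Constants are independent of $\ve$.

\begin{lem}\label{oscillation}
Let $a$ be a scalar profile of mean zero, $\tau'$ a laminate and $\alpha$ a smooth $1$-form. Each of the functionals
$$h\mapsto\int a_\ve h,\qquad h\mapsto\int\tau'_\ve(\alpha,dh)$$
has the form $\ve\int(dh(F_\ve)+F^0_\ve h)$ with profiles $F$ and $F^0$. In particular, it is $O(\ve)\|h\|_{H^1}$.
\end{lem}

\begin{proof}
Put $b=\int_0^ya\,dy$, which vanishes over $K$. Choose a vector field $Y$ with $Y\varphi=1$ outside $K$. Then $a_\ve=\ve\dv(b_\ve Y)-\ve(\dv_x(bY))_\ve$, which proves the first case. Since $\tau'(d\varphi,\cdot)=0$, we have $\dv(\tau'_\ve\alpha)=(\dv_x(\tau'\alpha))_\ve$. This reduces the second case to the first.
\end{proof}

\begin{lem}\label{estimate}
There are finitely many profiles $\beta^1,\dots,\beta^r$ such that, for all small $\ve$ and all fields $\xi$,
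\begin{equation}\label{coercive}
\|\xi\|_{H^1}\leq C\Big(\|L_{\sigma_\ve}(\xi,\cdot)\|_{H^{-1}}+\sum_{i=1}^r|B_{\sigma_\ve}(\beta^i_\ve,\xi)|+\sup_{|A|\leq1}\Big|\int Au\cdot\xi\Big|\Big),
\end{equation}
where $A$ ranges over $\mathfrak{so}(n+1)$.
\end{lem}

\begin{proof}
Choose a sequence $\beta^i$ which is $C^0$-dense among the profiles with values in $\mathrm{Sym}^2TM$. If the lemma fails, there are a sequence $\ve\to0$ and fields $\xi_\ve$ with $\|\xi_\ve\|_{H^1}=1$, such that the first and last terms on the right tend to zero, and
\begin{equation}\label{allbeta}
B_{\sigma_\ve}(\beta_\ve,\xi_\ve)\to0\qquad\text{for every profile }\beta .
\end{equation}
Pass to a subsequence along which $\xi_\ve\rightharpoonup\xi$ in $H^1$ and $c_\ve:=c_{\sigma_\ve}(\xi_\ve)\rightharpoonup c$ in $L^2$. G\aa rding's inequality for $L_{\sigma_\ve}$ is uniform in $\ve$, so $\xi\neq0$. Moreover, $\xi$ is orthogonal to the rotations. On $K$ we have $\sigma_\ve=\sigma$, and hence $c=c_\sigma(\xi)$.

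Let $a$ be a scalar profile with compact support outside $K$. Apply \eqref{allbeta} to the laminate $\tau'$ of Lemma \ref{loop}. By Lemma \ref{oscillation}, we get $\int a_\ve c_\ve\to0$. Since $c_\ve$ is bounded in $L^2$, a cut-off argument gives
\begin{equation}\label{twoscale}
\int a_\ve c_\ve\longrightarrow\int_Ka\,c_\sigma(\xi)\qquad\text{for every scalar profile }a .
\end{equation}
Now take $\beta$ independent of $y$ in \eqref{allbeta}. By \eqref{twoscale},
$$E(\xi)+c_\sigma(\xi)N_\sigma=0\ \text{ on }K,\qquad E(\xi)=0\ \text{ outside }K .$$
In particular $c_\sigma(\xi)=0$ outside $K$, and the first equation holds on all of $M$.

Finally, let $\eta$ be a smooth field, and pass to the limit in $L_{\sigma_\ve}(\xi_\ve,\eta)\to0$. The first two terms of $L$ converge by Lemma \ref{oscillation}, and the third by \eqref{twoscale}. We obtain $L_\sigma(\xi,\eta)=0$. Thus $\xi\in\mathcal J(\sigma,u)$, and $\xi$ is a rotation by regularity on $K$. This is a contradiction.
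\end{proof}

The nonlinear problem requires uniform bounds for first derivatives. We get them from norms adapted to the level sets of $\varphi$. Let $X_1,\dots,X_p$ be vector fields spanning $TM$. Let $\theta$ be a smooth function supported in the interior of $K$ and equal to $1$ near the critical points of $\varphi$. Let $\mathcal V_\ve$ be the family of vector fields
$$\ve X_a,\qquad\theta X_a,\qquad(X_a\varphi)X_b-(X_b\varphi)X_a .$$
Using fixed connections, define
$$\|h\|_k=\sum_{j\leq k}\ \sum_{V_1,\dots,V_j\in\mathcal V_\ve}\|\nabla_{V_1}\cdots\nabla_{V_j}h\|_{L^2}.$$
For fixed $\ve$, this is an $H^k$-norm. By the choice of $\mathcal V_\ve$, every iterated derivative of a profile $a_\ve$ along these vector fields is bounded uniformly in $\ve$. Put $k_0=[m/2]+1$ and $k=2k_0$.

\begin{lem}\label{norms}
(1). We have $\|h\|_{L^\infty}\leq C\ve^{-1/2}\|h\|_{k_0}$ and $\|hh'\|_k\leq C\ve^{-1/2}\|h\|_k\|h'\|_k$.

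(2). If $L_{\sigma_\ve}(v,\eta)=\int(F\cdot\nabla\eta+F^0\cdot\eta)$ for all fields $\eta$, then
$$\|v\|_k+\|\nabla v\|_k\leq C\big(\|F\|_k+\|F^0\|_k+\|v\|_{L^2}\big).$$
\end{lem}

\begin{proof}
(1). Near a regular point of $\varphi$, use coordinates $(\varphi,x')$. The vector fields $\ve\partial_\varphi$ and $\partial_{x'}$ are combinations of $\mathcal V_\ve$ with coefficients bounded in $C^\infty$. The first inequality is then the Sobolev inequality on a box of thickness $\ve$ in the direction of $\varphi$. Near a critical point it is the ordinary Sobolev inequality. For the second inequality, note that in each term of the Leibniz formula one factor carries at most $k_0$ derivatives.

(2). For fixed $\ve$, elliptic regularity gives $v\in H^{k+1}$. Replace $\eta$ by $\nabla_V\eta$ with $V\in\mathcal V_\ve$, and integrate by parts. The vector fields $V$ are bounded in $C^\infty$, and the coefficients of $L_{\sigma_\ve}$ are profiles. Hence $\nabla_{V_1}\cdots\nabla_{V_j}v$ satisfies an equation of the same form, whose data are bounded in $L^2$ by
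$$C\big(\|F\|_j+\|F^0\|_j+\|v\|_{j-1}+\|\nabla v\|_{j-1}\big).$$
The assertion follows from G\aa rding's inequality by induction on $j$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{stage}:}
\begin{proof}
Put $\psi=\exp(\chi^2)e(\sigma,u)$. For a conductivity $\sigma'$ and a map $u'$ with nowhere vanishing differential, let $S'=\sum du_j'\otimes du_j'$, and define
$$\rho=\Big(\frac{e(\sigma',u')}\psi\Big)^{\frac{m-2}2},\qquad J(\sigma',u')=\frac1m\int\rho\,\la\sigma',S'\ra .$$
This is a weighted $m$-energy. Its Euler-Lagrange equation in $u'$ says that $u'$ is harmonic for the conductivity $\rho\sigma'$. Moreover,
$$e(\rho\sigma',u')=\rho^{-\frac2{m-2}}e(\sigma',u')=\psi .$$
So we look for a critical point of $J$.

For a small field $v$ and small $t\in\R^r$, put
$$u_v=\frac{u+v}{|u+v|},\qquad\sigma_{\ve,t}=\sigma_\ve+\sum_it_i\beta^i_\ve .$$
Let $\mathcal G(t,v)$ be the differential of $v\mapsto J(\sigma_{\ve,t},u_v)$. At $(t,v)=(0,0)$ we have $\rho=1$, by Lemma \ref{loop}. The pull-back metric of $u_v$ is
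$$S+2E(v)+\sum_jdv_j\otimes dv_j-|v|^2S$$
up to terms of third order. It follows that
$$\mathcal G(t,v)[\eta]=\int\la\sigma_\ve,E(\eta)\ra+L_{\sigma_\ve}(v,\eta)+\sum_it_iB_{\sigma_\ve}(\beta^i_\ve,\eta)+\mathcal N(t,v)[\eta].$$
Call $(F,F^0)$ the data of the functional $\int(F\cdot\nabla\eta+F^0\cdot\eta)$. Since $u$ is harmonic for $\sigma$, the first term equals $\int\la\tau_\ve,E(\eta)\ra$. By Lemma \ref{oscillation}, it has data of norm $O(\ve)$ in $\|\cdot\|_k$.

The data of $\mathcal N$ are profiles depending smoothly on $(t,v,\nabla v)$, and they vanish to second order at the origin. For $w=(t,v)$, put $\|w\|=|t|+\|v\|_k+\|\nabla v\|_k$. By Lemma \ref{norms}(1) and the chain rule, as long as $\ve^{-1/2}\|w\|$ and $\ve^{-1/2}\|w'\|$ are small,
\begin{equation}\label{quadratic}
\|\mathcal N(w)-\mathcal N(w')\|_k\leq C\ve^{-1/2}(\|w\|+\|w'\|)\,\|w-w'\| .
\end{equation}

Consider the linear map
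$$(t,v,A)\longmapsto L_{\sigma_\ve}(v,\cdot)+\sum_it_iB_{\sigma_\ve}(\beta^i_\ve,\cdot)-\la Au,\cdot\ra_{L^2}$$
from $\R^r\times H^1\times\mathfrak{so}(n+1)$ to $H^{-1}$. By Lemma \ref{estimate}, its adjoint is bounded below, uniformly in $\ve$. So it has a uniformly bounded linear right inverse. By Lemma \ref{norms}(2), this right inverse satisfies $\|w\|+|A|\leq C(\|F\|_k+\|F^0\|_k)$. On a ball of radius $C\ve$, the Lipschitz constant in \eqref{quadratic} is $O(\ve^{1/2})$. The contraction principle therefore gives a solution of
$$\mathcal G(t,v)=\la Au,\cdot\ra_{L^2},\qquad\|w\|+|A|=O(\ve).$$
In particular, $\|v\|_{C^1}=O(\ve^{1/2})$.

We show that $A=0$. The rotations $\exp(sA)u_v$ of the map $u_v$ define a variation of $v$, whose velocity is $Y=Au+O(|A||v|)$. Since $J$ is invariant under rotations,
$$0=\mathcal G(t,v)[Y]=\int|Au|^2+O(\ve^{1/2})|A|^2 .$$
The components of $u$ are linearly independent, so $A=0$ for small $\ve$.

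Thus $\hat u=u_v$ is a critical point. It lies in $H^{k+1}\subset C^{2,\alpha}$ and its differential vanishes nowhere, so it is smooth by elliptic regularity. Put $\hat\sigma=\rho\sigma_{\ve,t}$. Then $\hat u$ is harmonic for $\hat\sigma$, we have $e(\hat\sigma,\hat u)=\psi$, and
\begin{equation}\label{close}
\|\hat\sigma-\sigma_\ve\|_{C^0}+\|\hat u-u\|_{C^1}=O(\ve^{1/2}).
\end{equation}
Condition (c) holds for small $\ve$.

To check (a), let $Q$ and $\hat Q$ be the quadratic forms of the two pairs. Let $V$ be the span of the first $n+2$ eigenfunctions of $Q$, so that $Q$ is positive definite on the $L^2$-complement $V^\perp$. We claim that $\hat Q$ is positive definite on $V^\perp$ for small $\ve$. Otherwise there are $h_\ve\in V^\perp$ with $\|h_\ve\|_{L^2}=1$ and $\hat Q(h_\ve)\leq0$. A subsequence converges weakly in $H^1$, and strongly in $L^2$, to some $h\neq0$ in $V^\perp$. For any smooth $h'$,
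$$\hat\sigma(dh_\ve,dh_\ve)\geq2\hat\sigma(dh_\ve,dh')-\hat\sigma(dh',dh').$$
Integrate, use \eqref{close} and Lemma \ref{oscillation}, and let $h'\to h$ in $H^1$. This gives
$$\liminf\int\hat\sigma(dh_\ve,dh_\ve)\geq\int\sigma(dh,dh).$$
The potentials of $\hat Q$ are bounded and converge weakly to $\la\sigma,S\ra$. Hence $Q(h)\leq0$, a contradiction. So the index and the nullity of $\hat Q$ add up to at most $n+2$. But $\hat Q(1)<0$, and the $n+1$ components of $\hat u$ lie in the kernel. This proves (a).

It remains to check regularity on $M$. By \eqref{close}, the forms $L$ and $B$ of $(\hat\sigma,\hat u)$ differ from those of $(\sigma_\ve,u)$ by $O(\ve^{1/2})$ in the $H^1$ operator norm. Here fields along $\hat u$ are identified with fields along $u$ by orthogonal projection. So \eqref{coercive} holds for $(\hat\sigma,\hat u)$, with a larger constant. If $\xi\in\mathcal J(\hat\sigma,\hat u)$ is orthogonal to the rotations, all the terms on the right of \eqref{coercive} vanish. Hence $\xi=0$.
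\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}
\begin{proof}
Take the pair $(\sigma,u)$ given by Proposition \ref{nozero}, and a constant $\lambda>\max e(\sigma,u)$. By Lemma \ref{small}, the pair is regular on a small closed coordinate ball $K_1$. Let $K_2$ be a closed coordinate ball disjoint from $K_1$. Choose smooth functions $\theta_i$ whose zero sets are $K_i$, and put
$$\chi_i=\frac{\theta_i}{\sqrt{\theta_1^2+\theta_2^2}}\sqrt{\log\frac\lambda{e(\sigma,u)}},\qquad i=1,2 .$$
Apply Proposition \ref{stage} with $K_1$ and $\chi_1$. The new pair is regular on $M$, and its map still has nowhere vanishing differential. So we may apply the proposition again, with $K_2$ and $\chi_2$. We obtain an admissible pair in the same homotopy class, with energy density $\exp(\chi_1^2+\chi_2^2)e(\sigma,u)=\lambda$. Lemma \ref{normalize}(2) finishes the proof.
\end{proof}

\section{Eigenmaps on surfaces and to the circle}

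In dimension two the correspondence \eqref{metric} is not available. However, harmonicity is conformally invariant. A harmonic map $u:(M^2,g)\to S^2$ with nowhere vanishing differential is therefore an eigenmap for the metric $|du|^2g$. We construct such maps by bifurcation from maps to a great circle.

\begin{prop}\label{surface}
For every $j\geq1$, the connected sum of a torus and $j$ projective planes carries a metric with an eigenmap to $S^2$.
\end{prop}

\begin{proof}
Cut the torus $\R/2\pi\Z\times\R/6\Z$, with coordinates $(x,y)$, along the $j$ slits
$$\{x=2\pi i/j,\ |y|\leq1\},\qquad i=0,\dots,j-1 .$$
On each slit, identify the point at height $y$ on the right side with the point at height $-y$ on the left side. This inserts $j$ cross-caps, and gives the required surface $X$. The two ends of each slit become one cone point of angle $4\pi$.

Let $\kappa\geq0$ be a non-zero smooth even function supported in $1<|y|<3$. The flat metrics $dx^2+(1+s\kappa(y))^2dy^2$, $s\geq0$, define a smooth family of conformal structures on $X$. They are invariant under the translation $x\mapsto x+2\pi/j$ and the reflections
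$$\varrho:x\mapsto-x,\qquad\iota:y\mapsto-y .$$
Choose invariant smooth metrics $g_s$ in these classes, by a fixed conformal change near the cone points. The function $x:X\to\R/2\pi\Z$ is well defined. The form $\omega=dx$ is harmonic for every $g_s$, and vanishes exactly at the cone points.

The map $u=(\cos b\;e^{\mathrm i(x+a)},\sin b)$ is harmonic if
\begin{equation}\label{system}
\dv\big(\cos^2b\,(\omega+da)\big)=0,\qquad\triangle b+\sin b\cos b\,|\omega+da|^2=0 .
\end{equation}
We consider \eqref{system} for functions $a,b\in C^{2,\alpha}(X)$ which are invariant under the translation. We require $a$ to be odd under $\varrho$ and even under $\iota$, and $b$ to be even under $\varrho$ and odd under $\iota$. For every $s$ there is the solution $a=b=0$, with linearization $(\triangle a,\ \triangle b+|\omega|^2b)$. The first component is invertible, since $a$ is odd under $\varrho$.

The slits are fixed pointwise by conjugates of $\varrho\iota$, so $b$ vanishes on them. Hence $-\triangle b=\Lambda|\omega|^2b$ is the eigenvalue problem on the flat rectangle $[0,\pi/j]\times[0,L]$, where $L=3+s\int_1^3\kappa$. The boundary condition is Dirichlet on the two horizontal sides and on $\{0\}\times[0,1]$, and Neumann elsewhere. The lowest eigenvalue $\Lambda(s)$ is simple. It satisfies $\Lambda(0)\geq(\pi/3)^2>1$, and tends to $0$ as $s\to\infty$. Also $\Lambda'(s)<0$, by Hadamard's formula for the moving Dirichlet side. Thus $\Lambda(s_0)=1$ for some $s_0>0$. Let $b_0$ be the corresponding eigenfunction, positive inside the rectangle.

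At $s_0$ the linearization is Fredholm of index zero, its kernel is spanned by $(0,b_0)$, and the eigenvalue crosses transversally. The theorem of Crandall and Rabinowitz \cite{CR71} gives solutions of \eqref{system} with $s\to s_0$ and
$$(a,b)=t(0,b_0)+o(t)\quad\text{in }C^{2,\alpha}\qquad(t\to0).$$
They are smooth by elliptic regularity.

In a conformal coordinate at a cone point, the rectangle becomes a quadrant with one Dirichlet side and one Neumann side. After reflection in the Neumann side, $b_0$ is positive and superharmonic on a half-disc, and vanishes on its diameter. By Hopf's lemma, $db_0\neq0$ at the cone point. So, for small $t\neq0$, we have $db\neq0$ on a fixed neighborhood of the cone points, and $\omega+da\neq0$ outside it. Therefore
$$|du|^2=|db|^2+\cos^2b\,|\omega+da|^2>0$$
everywhere, and $u$ is an eigenmap for $|du|^2g_s$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{classification}:}
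\begin{proof}
We begin with (2). An eigenmap to $S^1$ has nowhere vanishing differential, so it is a fibration. Conversely, suppose that $M$ fibers over the circle. Lifting to a finite cover of the circle, we may assume that the fiber $F$ is connected. By Moser's theorem \cite{Mo65}, the monodromy can be chosen to preserve a smooth positive density on $F$. Choose a path $g_\theta$ of metrics on $F$, compatible with the monodromy, all having this volume density. For the metric $d\theta^2+g_\theta$, the form $d\theta$ is harmonic of unit length. So $e^{\mathrm i\theta}$ is an eigenmap.

Now we prove (1). If $\dim M\geq3$, it follows from Theorem \ref{main}. Let $\dim M=n=2$. The sphere has the identity map. The torus and the Klein bottle have eigenmaps to $S^1\subset S^2$, by (2). Proposition \ref{surface} covers the non-orientable surfaces of negative Euler characteristic. Lifting to their orientable double covers gives all the orientable surfaces of genus at least two.

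Finally, a harmonic map $\R P^2\to S^2$, for any metric on $\R P^2$, lifts to a harmonic map $S^2\to S^2$. The lift is holomorphic or antiholomorphic \cite{EL83}. It has degree zero, because it is invariant under an orientation-reversing involution. Hence it is constant, and $\R P^2$ has no eigenmap to $S^2$.
\end{proof}

\end{document}
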